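\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{propone}{Proposition 1}
\newtheorem*{proptwo}{Proposition 2}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\newcommand{\sub}{\subseteq}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Contracting semi-linear stars by one formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Eleftheriou's theorem that, in an ordered vector space over an ordered division ring, the stars of a special linear decomposition are definably simply-connected, and the bounded ones definably contractible. We write each point as a sum of multiples of fixed vectors, with no cancellation of signs, and truncate the coefficients. The same formula shows, with no use of cell decompositions, that every definable set has a finite cover by relatively open, definably simply-connected sets.
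\end{abstract}

\maketitle

\section{Introduction}

Our subject is the existence of finite covers of a definable set by open pieces of trivial topology. In o-minimal expansions of fields, Wilkie \cite{wilkie} covered bounded open sets by open cells. Arbitrary open sets were so covered by Andrews \cite{andrews} in the linear case, and by Edmundo, Eleftheriou and Prelli \cite{eep2} in the semi-bounded case. Such covers underlie the theory of covering maps of locally definable manifolds (\cite{eep1}, \cite{dem}). For sets that need not be open, the following was proposed.

\begin{conjecture}[{\cite[Section 5]{eep1}}]
A definable set can always be covered by finitely many definable subsets, each of them relatively open and definably simply-connected.
\end{conjecture}

Eleftheriou \cite{el} proved this for ordered vector spaces, by way of two stronger theorems about stars. His is the only proof known to us. The purpose of this note is to give a simpler proof of all three results.

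Throughout, $R$ is a non-zero ordered left vector space over an ordered division ring $\Lambda$, and `definable' means definable with parameters in $\langle R,<,+,0,\{x\mapsto\lambda x\}_{\lambda\in\Lambda}\rangle$. The obstacle in this structure is that two variables cannot be multiplied, so there is no straight-line homotopy $(t,x)\mapsto tx$.

A \emph{form} is a map $\ell(x)=\lambda_1x_1+\dots+\lambda_nx_n$ with $\lambda_i\in\Lambda$. A \emph{basic set} is a subset of $R^n$ given by finitely many conditions $\ell(x)=c$ and $\ell(x)<c$, with $\ell$ a form and $c\in R$. It is \emph{adjacent to} a point $p$ if the conditions can be chosen so that $p$ satisfies them once $<$ is replaced by $\le$. Linear cells are basic. By continuity, a basic set is adjacent to every point of its closure.

\begin{propone}
Let $Y\sub R^n$ be a finite union of basic sets, all adjacent to a point $p\in Y$. If $Y$ is bounded, then it is definably contractible to $p$.
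\end{propone}

\begin{proptwo}
Let $Y\sub R^n$ be a finite union of basic sets, all adjacent to a point $p\in Y$. Whether bounded or not, $Y$ is definably simply-connected.
\end{proptwo}

We deduce the results of \cite{el} at once. The remaining terminology is recalled in Section~\ref{prelim}.

\begin{definition}[Stars; \cite{eep2}, \cite{el}]
For a finite partition $\CC$ of a definable set $X$ and $C\in\CC$, the \emph{star} $\st_\CC(C)$ is the union of those $D\in\CC$ whose closure meets $C$. We say that $\CC$ has the \emph{frontier property} if, for all $C,D\in\CC$,
\[
C\cap\cl(D)\ne\emptyset\ \Rightarrow\ C\sub\cl(D).
\]
\end{definition}

\begin{thmA}
Let $\CC$ be a special linear decomposition of a definable set $X$ or, more generally, a finite partition of $X$ into basic sets with the frontier property. Let $C\in\CC$. If $\st_\CC(C)$ is bounded, then it is definably contractible to any given point of $C$.
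\end{thmA}

\begin{thmB}
For every such $\CC$ and every $C\in\CC$, the star $\st_\CC(C)$ is definably simply-connected.
\end{thmB}

\begin{proof}[Proof of Theorems A and B]
Special linear decompositions have the frontier property (Lemma~\ref{frontier}). So any $p\in C$ is in the closure of each of the basic sets that make up $\st_\CC(C)$, and Propositions 1 and 2 apply.
\end{proof}

The conjecture follows directly from the two propositions.

\begin{corollary}
Every definable set $X\sub R^n$ has a finite cover by relatively open, definably simply-connected definable subsets. If $X$ is bounded, these can be taken definably contractible.
\end{corollary}

\begin{proof}
By quantifier elimination (Fact~\ref{standard}), there are affine maps $f_1,\dots,f_m$ such that $X$ is a union of \emph{sign classes}, that is, of fibers of $x\mapsto(\sgn f_i(x))_{i\le m}$. For $p\in X$, put
\[
U_p=\{x\in X:\ \sgn f_i(x)=\sgn f_i(p)\text{ whenever }f_i(p)\ne0\}.
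\]
This set is open in $X$ and contains $p$. It depends only on the sign class of $p$, so there are finitely many such sets. It is a union of sign classes $D$, and each of these is a basic set adjacent to $p$, because $f_i(p)$ is either $0$ or of the sign that $f_i$ has on $D$. Apply Propositions 1 and 2 to $U_p$.
\end{proof}

\noindent\emph{The main idea of the proof.} Say $p=0$. We find vectors $v_1,\dots,v_N\in\Lambda^n$ and continuous definable functions $a_k\ge0$ with $x=\sum_k v_k\,a_k(x)$, such that no form occurring in the description of $Y$ takes opposite signs on two of the summands. The contraction is
\[
H(t,x)=\sum_{k=1}^N v_k\min\{t,a_k(x)\}.
\]
As $t$ decreases, each of these forms moves towards $0$, and it keeps its sign as long as $t>0$. So a point does not leave its basic set before time $0$.

In \cite{el}, a retraction onto a `half-cell' is built for each cell, by recursion on $n$ and in coordinates adapted to a corner. These retractions are shown to agree along faces and are glued, the half-cell is contracted separately, and unbounded stars are cut down by suitable boxes. None of those steps is needed here, since $H$ is given by one continuous formula on all of $R^n$.

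Both of our ingredients have precedents. Truncation is the usual substitute for multiplication by $t$: see the contraction of bounded cells by Berarducci and Fornasiero \cite{bf}, and \cite{el} itself. Sums without cancellation are the \emph{conformal sums} of Rockafellar \cite{rock} (see also \cite{mr}), and producing them by greedy subtraction is classical. What we add is that subtracting in an order fixed in advance makes the coefficients continuous, so that truncating them yields a contraction.

\medskip
\noindent\emph{Two conventions.} Our wording of two definitions differs from that of \cite{el}. First, we impose clause (2) of Definition~\ref{special} on all cell-maps, whereas \cite[Definition 2.1]{el} mentions only those whose graphs belong to the decomposition. For decompositions of $R^n$ there is no difference, so their restrictions to $X$, which are the ones applied in \cite{el}, are special in our sense. Moreover, the argument of \cite{el} rests on the frontier property, and Theorems A and B cover every decomposition that has it. Second, a loop may be prolonged by constant paths before it is contracted with its base point fixed, as is standard for the o-minimal fundamental group. Neither convention can be dropped: with the literal wording of either definition in \cite{el}, Theorem B has a counterexample.

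\medskip
\noindent\emph{Structure of the paper.} Section~\ref{prelim} collects definitions and checks the frontier property. Section~\ref{sums} constructs $H$, and Section~\ref{proofs} deduces the two propositions. The Appendix contains the two counterexamples and is not used in the proofs.

\section{Preliminaries}\label{prelim}

An \emph{affine} map is a form plus a constant from $R$. A form can also be evaluated on $\Lambda^n$, with values in $\Lambda$. For $v=(\mu_1,\dots,\mu_n)\in\Lambda^n$ and $a\in R$, we write $va=(\mu_1a,\dots,\mu_na)\in R^n$. Then
\[
\ell(va)=\ell(v)a
\]
for every form $\ell$, whether or not $\Lambda$ is commutative. Closure is denoted by $\cl$, and $\pi:R^n\to R^{n-1}$ forgets the last coordinate.

\begin{fact}[{\cite[Chapter 1, \S7 and Chapter 6, (1.10)]{vdd}}]\label{standard}
Every definable subset of $R^n$ is a Boolean combination of sets $\{f>0\}$ with $f$ affine. A continuous definable map $[0,r]\to R^n$ has bounded image.
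\end{fact}

\begin{fact}\label{transfer}
A finite system of conditions $\ell(x)=0$ and $\ell(x)<0$, where the $\ell$ are forms, is solvable in $R^n$ if and only if it is solvable in $\Lambda^n$.
\end{fact}

\begin{proof}
This is Fourier--Motzkin elimination. If $x_n$ occurs in an equation, solve for it and substitute. Otherwise, replace the conditions involving $x_n$ by the requirement that each lower bound for $x_n$ be less than each upper bound. This step depends only on the coefficients, and the new system is solvable exactly when the old one is, both in $R$ and in $\Lambda$. After $n$ steps only conditions $0=0$ and $0<0$ remain.
\end{proof}

\subsection{Special linear decompositions}

This subsection serves only to place special decompositions within the scope of Propositions 1 and 2.

The \emph{linear cells} in $R$ are the points and the open intervals. Those in $R^n$, $n>1$, are the graphs $\Gamma(f)_T$ and the bands
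\[
(f,g)_T=\{(x,y)\in T\times R:\ f(x)<y<g(x)\}
\]
over a linear cell $T\sub R^{n-1}$. The \emph{cell-maps} $f,g$ are affine, except that a band may have $f=-\infty$ or $g=+\infty$. For a band we require $f<g$ on $T$. If $E$ is such a cell, and we put $g=f$ for a graph, then
\begin{equation}\label{closure}
\cl(E)=\{(x,y)\in\cl(T)\times R:\ f(x)\le y\le g(x)\}.
\end{equation}
Indeed, the right side is closed and contains $E$. If $(x,y)$ belongs to it and $x'\in T$ is close to $x$, then the non-empty fiber of $E$ over $x'$ has points close to $y$, by continuity of $f$ and $g$.

Take a cell decomposition of $R^n$ (\cite[Chapter 3, (2.10)]{vdd}) into linear cells which partitions $X$. The cells contained in $X$ form a \emph{linear decomposition of $X$}.

\begin{defn}\label{special}
For $n=1$, all linear decompositions are \emph{special}. For $n>1$, a linear decomposition $\CC$ of $X\sub R^n$ is \emph{special} if:
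\begin{enumerate}
\item $\{\pi(D):D\in\CC\}$ is special;
\item whenever $h,f$ are cell-maps of $D,E\in\CC$, respectively, and $\pi(D)\sub\cl(\pi(E))$, one of $h<f$, $h=f$, $h>f$ holds throughout $\pi(D)$;
\item whenever $(h,k)_S\in\CC$ and $f$ is a cell-map of some $E\in\CC$, no $c\in\cl(S)\cap\cl(\pi(E))$ satisfies $h(c)<f(c)<k(c)$.
\end{enumerate}
\end{defn}

For $X=R^n$ the next lemma is \cite[Corollary 2.15]{eep2}, whose argument we follow.

\begin{lemma}\label{frontier}
A special linear decomposition has the frontier property.
\end{lemma}

\begin{proof}
This is clear for $n=1$. Let $n>1$, let $D,E$ be cells over $S,T$, and let $(c,y)\in D\cap\cl(E)$. Then $c\in S\cap\cl(T)$, so $S\sub\cl(T)$ by induction. Let $h\le k$ be the cell-maps of $D$ and $f\le g$ those of $E$, the two being equal for a graph. We have $f(c)\le y\le g(c)$, and we claim that
\[
f(c)\le h(c)\quad\text{and}\quad k(c)\le g(c).
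\]
If $D$ is a graph, this holds as $h(c)=k(c)=y$. Otherwise $h(c)<y<k(c)$, and a failure would put $f(c)$ or $g(c)$ strictly between $h(c)$ and $k(c)$, against clause (3). By clause (2), $f\le h$ and $k\le g$ on all of $S$. The description \eqref{closure} of $\cl(E)$ now gives $D\sub\cl(E)$.
\end{proof}

\subsection{Homotopy}

As in \cite{el}, a definable set $Y$ is \emph{definably contractible to $p\in Y$} if there is a continuous definable $H:[0,q]\times Y\to Y$, for some $q\in R$, with
\[
H(0,x)=p,\qquad H(t,p)=p,\qquad H(q,x)=x
\]
for all $t$ and $x$.

A \emph{definable path} is a continuous definable map on a closed bounded interval, and it is a \emph{loop} if its two endpoints agree. We call $Y$ \emph{definably simply-connected} if any two of its points are joined by a definable path in $Y$, and every definable loop in $Y$, once prolonged by suitable constant paths, can be deformed to a constant loop by a continuous definable homotopy in $Y$ that fixes the endpoints. Constant loops represent the identity of the o-minimal fundamental group (see \cite[Section 2.2]{dem}), so the second condition says that this group is trivial.

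\section{Conformal sums}\label{sums}

We start with an example showing why the directions of truncation matter.

\begin{example}
Let $D=\{x\in R^2:0<x_2<x_1<c\}$. Truncating both coordinates at a small $t>0$ sends $x\in D$ to $(t,t)\notin D$. Write instead $x=(1,1)x_2+(1,0)(x_1-x_2)$. Then the point
\[
(1,1)\min\{t,x_2\}+(1,0)\min\{t,x_1-x_2\}
\]
lies in $D$ for every $t>0$.
\end{example}

\begin{lemma}\label{conformal}
Let $L$ be a finite set of forms on $R^n$. There are $v_1,\dots,v_N\in\Lambda^n$ and continuous definable functions $a_1,\dots,a_N:R^n\to[0,\infty)$, vanishing at $0$ and bounded on bounded sets, such that for every $x\in R^n$:
\begin{enumerate}
\item[(a)] $x=\sum_k v_k\,a_k(x)$;
\item[(b)] for each $\ell\in L$, the terms $\ell(v_k)a_k(x)$, $k=1,\dots,N$, are all $\ge0$ or all $\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $L$ contains the coordinate forms. The \emph{pattern} of a vector $v$ in $\Lambda^n$ or $R^n$ is the tuple $(\sgn\ell(v))_{\ell\in L}$; it is zero only for $v=0$. Choose non-zero $v_1,\dots,v_N\in\Lambda^n$ representing the finitely many patterns of non-zero vectors of $\Lambda^n$. By Fact~\ref{transfer}, they represent those of $R^n$ too.

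Starting from $r_0=x$, subtract as much as possible of each $v_k$ in turn:
\begin{equation}\label{greedy}
a_k=\max\Big\{0,\ \min_{\ell\in L,\ \ell(v_k)\ne0}\ \ell(v_k)^{-1}\ell(r_{k-1})\Big\},
\qquad r_k=r_{k-1}-v_ka_k.
\end{equation}
As a function of $x$, each $a_k$ is a composition of forms, $\min$ and $\max$. So it is definable, continuous, zero at $0$ and bounded on bounded sets.

Fix $x$ and $\ell\in L$. Then $\ell(v_k)a_k$ lies weakly between $0$ and $\ell(r_{k-1})$: either it is $0$, or we can multiply $0<a_k\le\ell(v_k)^{-1}\ell(r_{k-1})$ by $\ell(v_k)$. Since $\ell(r_k)=\ell(r_{k-1})-\ell(v_k)a_k$, it follows that
\begin{equation}\label{monotone}
\ell(r_0)\ge\ell(r_1)\ge\dots\ge\ell(r_N)\ge0
\quad\text{or}\quad
\ell(r_0)\le\ell(r_1)\le\dots\le\ell(r_N)\le0.
\end{equation}
This proves (b).

For (a) we need $r_N=0$. If $r_N\ne0$, it has the pattern of some $v_k$. By \eqref{monotone}, for every $\ell\in L$ with $\ell(v_k)\ne0$, both $\ell(r_{k-1})$ and $\ell(r_k)$ are then non-zero and have the sign of $\ell(v_k)$. So the minimum in \eqref{greedy} is positive, and equals $a_k$. But a form $\ell$ attaining it has $\ell(r_k)=0$, a contradiction.
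\end{proof}

\begin{lemma}\label{homotopy}
Let $Y\sub R^n$ be a finite union of basic sets, all adjacent to $p\in Y$. There is a continuous definable $H:[0,\infty)\times Y\to Y$ such that:
\begin{enumerate}
\item[(i)] $H(0,x)=p$ and $H(t,p)=p$ for all $x$ and $t$;
\item[(ii)] for every bounded $B\sub Y$ there is $q>0$ with $H(q,x)=x$ for all $x\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that $p=0$. By adjacency, each of the given basic sets is defined by conditions
\begin{equation}\label{conditions}
\ell(x)=0\qquad\text{and}\qquad\ell(x)<c,\ \text{ with }c\ge0.
\end{equation}
Apply Lemma~\ref{conformal} to the set $L$ of all the forms that occur, and put
\[
H(t,x)=\sum_{k=1}^N v_k\min\{t,a_k(x)\}.
\]
This map is continuous and definable, and satisfies (i). By (a), it satisfies (ii) with any $q>0$ that bounds all the $a_k$ on $B$.

It remains to see that $H(t,x)\in Y$ for $x\in Y$ and $t>0$. For $\ell\in L$, compare
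\[
\ell(x)=\sum_k\ell(v_k)a_k(x)
\qquad\text{and}\qquad
\ell(H(t,x))=\sum_k\ell(v_k)\min\{t,a_k(x)\}.
\]
Each term of the second sum has the same sign as the corresponding term of the first, and no larger absolute value. By (b), no two terms have opposite signs. Hence
\[
\sgn\ell(H(t,x))=\sgn\ell(x)\qquad\text{and}\qquad|\ell(H(t,x))|\le|\ell(x)|.
\]
So every condition in \eqref{conditions} that holds at $x$ holds at $H(t,x)$. For an equation this is immediate. For an inequality, $\ell(H(t,x))\le\ell(x)<c$ if $\ell(x)\ge0$, and $\ell(H(t,x))<0\le c$ if $\ell(x)<0$. Thus $H(t,x)$ lies in each of the given basic sets that contains $x$.
\end{proof}

\section{The proofs of Propositions 1 and 2}\label{proofs}

Let $H$ be given by Lemma~\ref{homotopy}.

\begin{proof}[Proof of Proposition 1]
Take $q$ as in (ii) for $B=Y$, and restrict $H$ to $[0,q]\times Y$.
\end{proof}

\begin{proof}[Proof of Proposition 2]
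By (i) and (ii), $t\mapsto H(t,x)$ joins $p$ to any given $x\in Y$. Let $\gamma:[0,r]\to Y$ be a definable loop at $b$. Its image is bounded, so we can take $q$ for it as in (ii).

The map $(t,s)\mapsto H(t,\gamma(s))$ already contracts $\gamma$ through loops on $[0,r]$. To hold the base point fixed, prolong $\gamma$ by the value $b$ to $I=[-q,r+q]$. Let $d(s)=\max\{0,-s,s-r\}$, and define
\[
F:[0,q]\times I\to Y,\qquad F(t,s)=H\big(\max\{t,d(s)\},\gamma(s)\big).
\]
Then $F(q,-)=\gamma$, and $F(t,s)=H(q,b)=b$ at both ends of $I$. Moreover,
\[
F(0,s)=H(d(s),b),
\]
since both sides equal $p$ for $s\in[0,r]$, and $\gamma(s)=b$ for all other $s$. The same construction, applied to the constant loop at $b$ with the same $r$ and $q$, therefore reaches the same loop $F(0,-)$. Following one homotopy by the reverse of the other deforms $\gamma$ to the constant loop, with endpoints fixed.
\end{proof}

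\section{Appendix}

We justify the two conventions of the introduction. The first example shows that Lemma~\ref{frontier} (stated as \cite[Fact 2.3]{el}) and Theorems A and B fail if Definition~\ref{special}(2) is required only when $D$ and $E$ are both graphs.

\begin{example}
Let $R=\Lambda=\mathbb R$. In coordinates $(x,y,u,v,z,w)$, with $|x|,|y|<2$ throughout, consider the linear cells
\[
\begin{array}{lllll}
C:&u=0,&v=0,&z=y,&w=0;\\
D:&0<u<1,&v=0,&0<z<u,&w=x;\\
E:&0<u<1,&0<v<1,&0<z<u,&1-x<w<1-x+v.
\end{array}
\]
Their projections to $\mathbb R^4$ are distinct cells of a rectangular grid. So $\{C,D,E\}$ is a linear decomposition of its union $X$, and its projection to $\mathbb R^4$ is special. In $\mathbb R^5$ there is one graph, and the two bands have the same cell-maps, which coincide with each other where $u=0$. In $\mathbb R^6$, neither of the two graphs has its domain inside the closure of the domain of the other, and the cell-maps of the only band coincide where $v=0$. Hence clause (3) holds at every level, and so does clause (2) for pairs of graphs.

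The only places where a cell meets the closure of another are
\[
C\cap\cl(D)=\{0\},\qquad C\cap\cl(E)=\{b\},\qquad D\cap\cl(E)=D\cap\{x=\tfrac12\},
\]
where $b=(1,0,0,0,0,0)$. Thus $X$ is the star of $C$, and it is bounded. It also follows that the map $\varphi:X\to\mathbb R^2$ given by $(x,0)$ on $C$, by $(x,x)$ on $D$ and by $(x,1-x)$ on $E$ is continuous. Pick $d\in D\cap\cl(E)$, and $e\in E$ with first coordinate $\frac34$. The closed polygon with vertices $0,d,e,b$ lies in $X$, and $\varphi$ takes it once around the triangle with vertices $(0,0)$, $(\frac12,\frac12)$, $(1,0)$. Since $\varphi(X)$ misses the interior of this triangle, $X$ is neither simply-connected nor contractible.
\end{example}

The second example shows that Theorem B fails if the homotopy must keep both the domain and the base point of a loop, as the wording of \cite[Definition 2.12]{el} asks. The homotopy constructed in \cite[Claim 2.13]{el} keeps the domain and moves the base point. Our proof of Proposition 2 provides that homotopy as well as a based one.

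\begin{example}
Let $\Lambda=\mathbb Q$, and suppose that $\varepsilon,\delta\in R$ satisfy $0<m\varepsilon<\delta$ for all integers $m\ge1$. The set $X=R^3\setminus\{(0,0,z):z>0\}$ is the star of $\{0\}$ in its decomposition by the signs of the coordinates, which is special. Let $\gamma:[0,8\varepsilon]\to X$ run once around the boundary of the square $[-\varepsilon,\varepsilon]^2\times\{\delta\}$.

A definable path on $[0,8\varepsilon]$ is piecewise affine with rational slopes. So if it starts at $\gamma(0)$, it stays in $\{z>0\}$. A definable homotopy in $X$ from $\gamma$ to a constant loop, with fixed domain and base point, would therefore project to a definable null-homotopy of the boundary of $[-\varepsilon,\varepsilon]^2$ in $R^2\setminus\{0\}$. After quantifying over the parameters, $\varepsilon$ included, the existence of such a map defined by a given formula is a first-order sentence. The theory of non-zero divisible ordered abelian groups is complete, so this sentence would hold in $\mathbb R$, where it is false.
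\end{example}

\begin{thebibliography}{99}

\bibitem{andrews} S. Andrews, \emph{Definable open sets as finite unions of definable open cells}, Notre Dame J. Form. Log. 51 (2010), 247--251.

\bibitem{bf} A. Berarducci and A. Fornasiero, \emph{O-minimal cohomology: finiteness and invariance results}, J. Math. Log. 9 (2009); arXiv:0705.3425.

\bibitem{dem} B. Dinis, M. J. Edmundo and M. Mamino, \emph{Fundamental group in o-minimal structures with definable Skolem functions}, arXiv:1807.09496.

\bibitem{vdd} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{eep1} M. J. Edmundo, P. E. Eleftheriou and L. Prelli, \emph{The universal covering map in o-minimal expansions of groups}, Topology Appl. 160 (2013), 1530--1556.

\bibitem{eep2} M. J. Edmundo, P. E. Eleftheriou and L. Prelli, \emph{Coverings by open cells}, Arch. Math. Logic 53 (2014); arXiv:1303.3155.

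\bibitem{el} P. E. Eleftheriou, \emph{Semi-linear stars are contractible}, arXiv:1604.07329. Our references to its wording and numbering are to the arXiv version.

\bibitem{mr} S. M\"uller and G. Regensburger, \emph{Elementary vectors and conformal sums in polyhedral geometry and their relevance for metabolic pathway analysis}, arXiv:1512.00267.

\bibitem{rock} R. T. Rockafellar, \emph{The elementary vectors of a subspace of $R^N$}, in: Combinatorial Mathematics and its Applications, University of North Carolina Press, 1969, 104--127.

\bibitem{wilkie} A. J. Wilkie, \emph{Covering definable open sets by open cells}, in: O-minimal Structures, Proceedings of the RAAG Summer School (Lisbon, 2003), Cuvillier Verlag, 2005.

\end{thebibliography}

\end{document}
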